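\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\alc}{\mathbf a}
\newcommand{\bS}{\mathbf S}
\newcommand{\tW}{\widetilde W}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Msc}{M_{\mathrm{sc}}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
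\newcommand{\Fl}{{\mathcal F\ell}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\Adm}{\on{Adm}}
\newcommand{\aug}{\on{aug}}
\newcommand{\ch}{\on{ch}}
\newcommand{\pr}{\on{pr}}
\newcommand{\res}{\on{res}}
\newcommand{\xcoch}{\mathbb X_\bullet}
\newcommand{\xch}{\mathbb X^\bullet}

\title[The coherence conjecture via Demazure operators]{The coherence conjecture of Pappas and Rapoport via Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the coherence conjecture of Pappas and Rapoport in the generality in which Zhu proved it: for tamely ramified groups, and for all parahoric levels, coweights and ample line bundles. The geometric input is Demazure's character formula for unions of Schubert varieties. We show that the Demazure operator of the admissible set is central, which settles the split case. We then compare a ramified group with its split form by counting the poles of the coefficients of this operator.
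\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the coherence conjecture of Pappas and Rapoport \cite{PR}, in the corrected and generalized form established by Zhu \cite{Z}. The exact statement needs some notation and is postponed to \S\ref{statement}. Here we say roughly what it asserts, recall how it has been proved so far, and explain our argument.

The conjecture comes from the theory of local models of Shimura varieties. A local model is a flat degeneration of a flag variety, and its special fiber contains a known union of affine Schubert varieties, indexed by the \emph{admissible set} $\Adm(\mu)$ of a coweight $\mu$. To see that the special fiber equals this union, it suffices to compare two Hilbert polynomials. The comparison makes sense for any absolutely almost simple, simply-connected, tamely ramified group $G$ over $k(\!(t)\!)$ and any $\mu$. Let $\calA(\mu)$ be the admissible union in a partial affine flag variety of $G$. Let $H$ be the split form of $G$, let $\Gr_{\leq\mu}$ be the Schubert variety of $\mu$ in the affine Grassmannian of $H$, and let $\calL_b$ be the ample generator of the Picard group of that Grassmannian.

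\medskip
\noindent\textbf{The Coherence Conjecture.} \emph{If $\calL$ is ample of central charge $m$, then}
\[\dim H^0(\calA(\mu),\calL)=\dim H^0(\Gr_{\leq\mu},\calL_b^{m}).\]

Pappas and Rapoport pointed out that their conjecture can be phrased combinatorially, and they deduced it for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ (with $\mu$ a sum of minuscule coweights) from results on local models. Zhu's proof is geometric. He degenerates $\Gr_{\leq\mu}$ over the affine line by means of a Bruhat--Tits group scheme, and extends a power of $\calL$ to the family. He finds the support of the special fiber with nearby cycles, central sheaves and Wakimoto filtrations, and proves that this fiber is reduced by constructing a Frobenius splitting of a larger family. Gleason and Louren\c{c}o \cite[\S2]{GL} replaced the last step by a short argument with contracting $\bbG_m$-actions. Their proof still uses the family, and takes the support of its special fiber from a computation of nearby cycles. The same family underlies the refinement of Hong and Yu \cite{HY} to an isomorphism of representations. In type $A$, Feigin \cite{Fe} has given an algebraic model of the degeneration.

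Our proof uses no degeneration. By Demazure's formula,
\[\dim H^0(\calA(\mu),\calL(\La))=\text{the sum of the coefficients of }Z_\mu(e^\La),\]
where $Z_\mu=\sum_w z_w w$ is the Demazure operator of $\Adm(\mu)$. Here $w$ runs over the Iwahori--Weyl group. As we ignore loop rotation, the $z_w$ are rational functions on a maximal split torus $S$ of $G$. We prove two facts:
\begin{enumerate}
\item only translations occur in $Z_\mu$;
\item $Z_\mu$ is obtained from the corresponding operator for $H$ by restriction to $S$.
\end{enumerate}
A translation multiplies $e^\La$ by a character that depends on $\La$ only through its central charge. So (1) proves the conjecture for split groups, and (1) and (2) prove it in general.

For (1), the definition of $A=\Adm(\mu)$ gives $A\cup sA=A\cup As$ for each simple reflection $s$. This says that $Z_\mu$ commutes with the simple Demazure operators, and a look at a term of maximal length shows that any such operator is a combination of translations. For (2), we take an extreme coefficient of the difference of the two operators. After multiplication by an explicit denominator it is bounded at infinity, and Lagrange interpolation shows that it has no poles. It is therefore constant, and one limit shows that the constant is zero.

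Several of these ideas have antecedents. Demazure operators are treated as elements of a twisted group algebra by Kostant and Kumar \cite{KK}, and without loop rotation by Lam, Schilling and Shimozono \cite{LSS}. In the language of \cite{LSS}, (1) says that $Z_\mu$ lies in the $K$-theoretic Peterson subalgebra. The analogous link between the center of the affine nilCoxeter algebra and Peterson's subalgebra is noted by Lam \cite[\S9]{La}. That the sum over $\Adm(\mu)$ is central in the Hecke algebra at $q=0$ is known from the mod $p$ theory of Vign\'eras and Ollivier; see Cass \cite[\S1.3]{Ca} and the references there. Describing elements of Hecke algebras by the poles of their coefficients goes back to \cite{KK,GKV}, and the final step of (2) follows the pattern of the rigidity argument of Atiyah and Hirzebruch \cite{AH}. Twisted and untwisted Demazure modules have been compared by other methods in \cite{FK,KV}. From these works we use only the braid relations for Demazure operators, and from \cite{Z} only the formulation of the theorems.

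The paper is arranged as follows. In \S\ref{review} we fix notation and state the conjecture (Theorems \ref{MainI} and \ref{MainII}). In \S\ref{operator} we define $Z_\mu$, state (1) and (2) as Theorem \ref{Op}, and deduce Theorem \ref{MainII}. In \S\ref{PfI} we prove (1) and derive Theorem \ref{MainI} from Theorem \ref{MainII}. In \S\ref{PfII} we prove (2). The appendix, \S\ref{app}, states the classical facts on Schubert varieties that we use and puts Demazure's formula in the form we need.

\medskip
\noindent\textbf{Notations.} The field $k$ is algebraically closed, of any characteristic, and $F=k(\!(t)\!)$. The absolute character and cocharacter groups of a torus are written $\xch$ and $\xcoch$. For a real number $x$ we put $x_+=\max(x,0)$. The group algebra $\bbC[P]$ of a lattice of weights $P$ has the basis $e^\La$, $\La\in P$, and $\aug:\bbC[P]\to\bbC$ sends every $e^\La$ to $1$. Unions of Schubert varieties carry the reduced structure.

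\section{Review of the setting, statement of the conjecture}\label{review}

\subsection{Roots and admissible sets}\label{roots}
Let $G$ be an absolutely almost simple, simply-connected group over $F$ that splits over a tamely ramified extension. It is quasi-split. Fix a maximal split torus $S$, its centralizer $T$, and a Borel subgroup over $F$ containing $T$. Let $\Tad$ be the image of $T$ in the adjoint group. The absolute root system $\tilde\Phi\subset\xch(T)$ is that of the split form $H$, and the Galois group acts on it through a cyclic group $\Ga$ of diagram automorphisms. The relative Weyl group $W_0$ is the group of $\Ga$-invariants in the Weyl group of $H$; its longest element is $w_0$. Everything defined for $G$ is also defined for the split group $H$ over $F$, and is then marked by a superscript $H$.

Let $h^\vee$ be the dual Coxeter number of $H$. We give $\xcoch(T)_\bbR$ the normalized Killing form
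\[(\la,\nu)=\frac1{2h^\vee}\sum_{\tilde a\in\tilde\Phi}\tilde a(\la)\tilde a(\nu),\]
and \emph{use it to identify this space, and its subspace $V=\xcoch(S)_\bbR$ of $\Ga$-invariants, with their duals}. The orthogonal projection $\la\mapsto\bar\la$ onto $V$ is the average over $\Ga$, and on weights it is restriction to $S$. It maps $\tilde\Phi$ onto the relative root system $\Phi\subset V$, and positive roots to positive roots. The fiber over $a\in\Phi$ is a $\Ga$-orbit; let $n_a$ be its size. Thus
\begin{equation}\label{killing}
n_a a=\sum_{\tilde a\mapsto a}\tilde a,\qquad\qquad
\sum_{a\in\Phi}n_a(a,\la)\,a=2h^\vee\la\quad(\la\in V).
\end{equation}

Let $M$ and $\Msc$ be the projections to $V$ of $\xcoch(\Tad)$ and $\xcoch(T)$. They are the groups of $\Ga$-coinvariants, since $\Ga$ permutes a basis of each lattice. The Iwahori--Weyl group of the adjoint group is $\tW=M\rtimes W_0$, and the affine Weyl group is $\Waff=\Msc\rtimes W_0$. We identify the apartment of $S$ with $V$ by taking as origin the special vertex given by a pinning. As in \cite{Z}, the translation $t_\la$, $\la\in M$, acts by $x\mapsto x-\la$. The affine roots are the functions $\al=a+r$ with $a\in\Phi$ and
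\[r\in\tfrac1{n_a}\bbZ\ \text{ if }a/2\notin\Phi,\qquad\qquad r\in\tfrac12+\bbZ\ \text{ if }a/2\in\Phi;\]
in the second case $n_a=1$ (see \cite[4.2]{BT}, or \cite[Ch.~8]{Kac}). We write $\dot\al=a$ for the vector part.

Let $\alc$ be the alcove in the dominant chamber that has $0$ as a vertex. It determines simple affine roots $\al_i$ and simple reflections $s_i$, $i\in\bS$. Let $o\in\bS$ be the index with $\al_o(0)\neq0$. We have $\tW=\Waff\rtimes\Omega$, where $\Omega$ is the stabilizer of $\alc$ and permutes $\bS$. The length $\ell$ and the Bruhat order extend to $\tW$ as usual.

For $w\in\tW$, let $N(w)$ be the set of affine roots that are positive on $\alc$ and negative on $w\alc$. It has $\ell(w)$ elements. Sorting by the sign on $v\alc$ gives
\begin{equation}\label{cocycle}
N(vw)\subset N(v)\sqcup vN(w),\quad\text{with equality if }\ell(vw)=\ell(v)+\ell(w).
\end{equation}
For $\la\in M$ and $x\in\alc$, the set $N(t_\la)$ consists of the $\al$ with $0<\al(x)<(\dot\al,\la)$. As $n_a(a,\la)$ is an integer by \eqref{killing},
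\begin{equation}\label{count}
\#\{\al\in N(t_\la)\mid\dot\al=a\}=n_a(a,\la)_+ .
\end{equation}
In particular $\ell(t_\la)$ is $W_0$-invariant, and additive on dominant $\la$.

\begin{lem}\label{opposite}
If $w^{-1}\alc$ and $v\alc$ lie in opposite Weyl chambers, then $\ell(wv)=\ell(w)+\ell(v)$.
\end{lem}
\begin{proof}
An affine root that is positive on $\alc$ is nonnegative at $0$, so it is positive on one of any two opposite chambers. Hence no wall separates $\alc$ from both $w^{-1}\alc$ and $v\alc$. The number of walls between these two alcoves, which is $\ell(wv)$, is therefore $\ell(w)+\ell(v)$.
\end{proof}

By an \emph{ideal} we mean a nonempty finite subset of $\tW$ that is closed downwards in the Bruhat order. Put $[w]=\{v\mid v\leq w\}$. If $s$ is a simple reflection and $sw>w$, then $[sw]=[w]\cup s[w]$ by the subword property, and likewise on the right. So for all $w$,
\begin{equation}\label{lifting}
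[w]\cup s[w]=[w]\cup[sw],\qquad [w]\cup[w]s=[w]\cup[ws].
\end{equation}

The conjecture depends only on the conjugacy class of a coweight $\mu\in\xcoch(\Tad)$, so we always take $\mu$ dominant. Then $\bar\mu\in M$ is dominant. The admissible set is the ideal
\[\Adm(\mu)=\bigcup_{\la\in W_0\bar\mu}[t_\la].\]
It lies in a single coset $\tau_\mu\Waff$, with $\tau_\mu\in\Omega$.

\subsection{Affine flag varieties and their line bundles}\label{flags}
For nonempty $Y\subset\bS$, let $W^Y$ be the finite group generated by the $s_i$ with $i\notin Y$. Let $\Fl^Y$ be the quotient of the loop group $LG$ by the standard parahoric subgroup with Weyl group $W^Y$. For $w\in\Waff$, the Schubert variety $X^Y_w\subset\Fl^Y$ is the closure of the Iwahori orbit through $w$. For a finite set $A\subset\Waff$, put $X^Y_A=\bigcup_{w\in A}X^Y_w$. The admissible union is
\[\calA^Y(\mu)^\circ=X^Y_A,\qquad A=\tau_\mu^{-1}W^Y\Adm(\mu)W^Y.\]
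(In \cite{Z} one takes orbits of the parahoric subgroup with Weyl group $\tau_\mu^{-1}W^Y\tau_\mu$. The union is the same, because $A$ is stable under this Weyl group.) For the group $H$ and $Y=\{o\}$, the flag variety is the affine Grassmannian and the admissible union is denoted by $\Gr_{\leq\mu}$.

By \cite[\S\S9--10]{PR}, the $\Fl^Y$ are the partial flag varieties of the affine Kac--Moody algebra whose real roots are the affine roots above. Let $P=\bigoplus_{i\in\bS}\bbZ\epsilon_i$ be its weight lattice modulo the null root, the $\epsilon_i$ being the fundamental weights. The line bundles on $\Fl^Y$ are the $\calL(\La)$ with $\La=\sum_{i\in Y}\La_i\epsilon_i$, and $\calL(\La)$ is ample exactly when $\La_i>0$ for all $i\in Y$. On the affine Grassmannian of $H$ we put $\calL_b=\calL(\epsilon_o)$.

The central charge $c:P\to\bbZ$ sends $\epsilon_i$ to the dual Kac label $a_i^\vee$. It is surjective, and its kernel is $\xch(S)$, embedded by $\chi\mapsto\sum_i(\chi,\dot\al_i^\vee)\epsilon_i$. By the tables in \cite[\S6.1]{Kac}, we have $a_o^\vee=1$ if $G$ is split, and in all cases
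\begin{equation}\label{coxeter}
\sum_{i\in\bS}a_i^\vee=h^\vee.
\end{equation}
The group $\tW$ acts on $P$: we have $s_i\La=\La-\La_i\dot\al_i$, and $\Omega$ permutes the $\epsilon_i$. This action preserves $c$, and on $\xch(S)$ it is the action through $\tW\to W_0$.

\subsection{The conjecture}\label{statement}
For a minuscule coweight $\mu$, let $X(\mu)$ be the quotient of $H$ by the associated maximal parabolic subgroup, and let $\calL(\mu)$ be the ample generator of its Picard group. Put $h_\mu(m)=\dim H^0(X(\mu),\calL(\mu)^m)$. The following are Theorems 1 and 2 of \cite{Z}. In both, $Y\subset\bS$ is any nonempty subset and $\calL$ is any ample line bundle on $\Fl^Y$.

\begin{Thm}\label{MainI}
If $\mu=\mu_1+\cdots+\mu_n$ with each $\mu_j$ dominant and minuscule, then for all $m\geq1$,
\[\dim H^0(\calA^Y(\mu)^\circ,\calL^m)=\prod_{j=1}^n h_{\mu_j}(c(\calL)m).\]
\end{Thm}

It will be deduced in \S\ref{factor} from the general statement.

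\begin{Thm}\label{MainII}
For every $\mu\in\xcoch(\Tad)$,
\[\dim H^0(\calA^Y(\mu)^\circ,\calL)=\dim H^0(\Gr_{\leq\mu},\calL_b^{c(\calL)}).\]
\end{Thm}

\section{The Demazure operator of the admissible set}\label{operator}

\subsection{Demazure operators}
Let $R=\bbC[\xch(S)]$. Let $\calB$ be the $\bbC$-subalgebra of its fraction field generated by the elements $1/(1-e^a)$, $a\in\Phi$. Note that $\calB$ does not contain $R$. The group $\tW$ acts on $\calB$ through $W_0$, and we form the twisted group algebra
\[\calD=\bigoplus_{w\in\tW}\calB\,w,\qquad (bv)(b'w)=b\,v(b')\,vw.\]
The \emph{support} of an element is the set of $w$ whose coefficient is nonzero. The subalgebra $\calB[M]=\bigoplus_{\la\in M}\calB\,t_\la$ is commutative, and $W_0$ acts on it by conjugation. Its invariants $\calB[M]^{W_0}$ are central in $\calD$.

For $i\in\bS$, put
\[E_i=\frac1{1-e^{\dot\al_i}}(s_i-1),\qquad
D_i=1+E_i=\frac1{1-e^{-\dot\al_i}}+\frac1{1-e^{\dot\al_i}}\,s_i.\]
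Then $s_iD_i=D_i$, and hence $E_i^2=-E_i$. The $E_i$ satisfy the braid relations \cite{D,KK}, \cite[\S2]{LSS}; each of these relations involves only a finite root system of rank two. So for a reduced expression $w=s_{i_1}\cdots s_{i_n}\tau$, with $\tau\in\Omega$, the product $E_w=E_{i_1}\cdots E_{i_n}\tau$ depends only on $w$. Also $\tau E_i\tau^{-1}=E_{\tau(i)}$, so that $\tau E_w=E_{\tau w}$. For an ideal $A$, define
\[D_A=\sum_{w\in A}E_w,\qquad D_w=D_{[w]}.\]

\begin{lem}\label{ideal}
If $A$ is an ideal, so are $A\cup s_iA$ and $A\cup As_i$, and
\[D_iD_A=D_{A\cup s_iA},\qquad D_AD_i=D_{A\cup As_i}.\]
\end{lem}
\begin{proof}
The first assertion follows from \eqref{lifting}. We have $D_iE_w=E_w+E_{s_iw}$ if $w<s_iw$, and $D_iE_w=0$ otherwise. Since $A$ is an ideal, $A\cup s_iA$ is the disjoint union of the pairs $\{w,s_iw\}$ with $w\in A$ and $w<s_iw$. This gives the first formula, and the second is symmetric.
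\end{proof}

In particular $D_w=D_{i_1}\cdots D_{i_n}\tau$ for every reduced expression of $w$. Hence:
\begin{enumerate}
\item[(D1)] $D_vD_w=D_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$;
\item[(D2)] the support of $D_w$ lies in $[w]$ and contains $w$;
\item[(D3)] $uD_{w_0}=D_{w_0}$ for $u\in W_0$.
\end{enumerate}

The algebra $\calD$ acts on the fraction field of $\bbC[P]$. The $E_i$ and $\Omega$ preserve each subspace $Re^\La$, which is the span of the $e^{\La'}$ with $c(\La')=c(\La)$. Our link to geometry is the following well-known form of Demazure's formula, recalled in \S\ref{app}.

\begin{prop}\label{demazure}
If $A\subset\Waff$ is an ideal and $\calL(\La)$ is ample on $\Fl^Y$, then
\[\dim H^0(X^Y_A,\calL(\La))=\aug(D_Ae^\La).\]
\end{prop}

\subsection{The operator $Z_\mu$}
Define
\[Z_\mu=D_{\Adm(\mu)}\in\calD.\]
No root of $H$ is trivial on $S$, so restriction of characters induces a homomorphism $\calB^H\to\calB$, $b\mapsto b|_S$. As $M^H=\xcoch(\Tad)$, we get a $W_0$-equivariant homomorphism
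\[\res:\calB^H[M^H]\to\calB[M],\qquad b\,t_\la\mapsto b|_S\,t_{\bar\la}.\]

\begin{Thm}\label{Op}
Let $\mu\in\xcoch(\Tad)$ be dominant.
\begin{enumerate}
\item The operator $Z_\mu$ lies in $\calB[M]^{W_0}$.
\item We have $Z_\mu=\res(Z^H_\mu)$.
\end{enumerate}
\end{Thm}

The right side of (2) is defined because of (1) for $H$. If $G$ is split, (2) says nothing.

\begin{ex}
Let $G$ be the ramified $\mathrm{SU}_3$ and $\mu$ a fundamental coweight. Then $\Phi=\{\pm a,\pm2a\}$, $\bar\mu=a$ and $\Adm(\mu)=\{1,s_o,s_1,s_os_1,s_1s_o\}$. On expanding $Z_\mu$, the coefficients of $s_o$ and $s_1$ cancel. With $x=e^a$, what remains is
\[Z_\mu=\frac{t_a}{(1-x)(1-x^2)}+\frac1{(1-x)(1-x^{-1})}+\frac{t_{-a}}{(1-x^{-1})(1-x^{-2})}.\]
These are the three terms of the fixed point formula for $\Gr_{\leq\mu}=\bbP^2$, restricted to $S$.
\end{ex}

The proof of Theorem \ref{Op} starts from the following property of the admissible set.

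\begin{lem}\label{adm}
For every $i\in\bS$,
\[\Adm(\mu)\cup s_i\Adm(\mu)=\Adm(\mu)\cup\Adm(\mu)s_i.\]
Consequently $Z_\mu$ commutes with every $D_i$.
\end{lem}
\begin{proof}
By \eqref{lifting}, the left side is the union of $\Adm(\mu)$ and the $[s_it_\la]$, and the right side is the union of $\Adm(\mu)$ and the $[t_\la s_i]$, where $\la\in W_0\bar\mu$. These agree, because conjugation by $s_i$ permutes the $t_\la$. Now apply Lemma \ref{ideal}.
\end{proof}

\subsection{Theorem \ref{Op} implies Theorem \ref{MainII}}
We first record how translations act on weights.

\begin{lem}\label{translation}
For $\la\in M$ and $\La\in P$ we have $t_\la\La=\La-c(\La)\la$. In particular $M\subset\xch(S)$.
\end{lem}
\begin{proof}
The formula is linear in $\La$ and holds on $\ker c$. So it suffices to check it for $\rho=\sum_i\epsilon_i$, which has central charge $h^\vee$ by \eqref{coxeter}. We have $\rho-s_i\rho=\dot\al_i$, and $\Omega$ fixes $\rho$. By \eqref{cocycle} and induction on length, $\rho-w\rho=\sum_{\al\in N(w)}\dot\al$. Hence, by \eqref{count} and \eqref{killing},
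\[\rho-t_\la\rho=\sum_{a\in\Phi}n_a(a,\la)_+\,a=h^\vee\la.\]
For the last assertion, take $c(\La)=1$.
\end{proof}

For $m\in\bbZ$, define a ring homomorphism from $\calB[M]$ to the fraction field of $R$ by
\[\ch_m\Big(\sum_\la z_\la t_\la\Big)=\sum_\la z_\la e^{-m\la}.\]
For $Z\in\calB[M]$ and $Z'\in\calB^H[M^H]$, the lemma and the equality $e^\la|_S=e^{\bar\la}$ give
\begin{equation}\label{ch}
Ze^\La=\ch_{c(\La)}(Z)\,e^\La,\qquad \ch_m(\res Z')=\ch^H_m(Z')|_S.
\end{equation}

Lemma \ref{adm} shows that $s_i\Adm(\mu)\subset\Adm(\mu)W^Y$ for $i\notin Y$. Hence $W^Y\Adm(\mu)W^Y=\Adm(\mu)W^Y$ (a known identity; compare \cite[\S6]{He}). It follows that $\calA^Y(\mu)^\circ=X^Y_A$ for the ideal $A=\tau_\mu^{-1}\Adm(\mu)$, whose operator is $D_A=\tau_\mu^{-1}Z_\mu$. Let $\calL=\calL(\La)$ be ample and $m=c(\La)$. By Proposition \ref{demazure}, Theorem \ref{Op}(1) and \eqref{ch},
\begin{equation}\label{dimG}
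\dim H^0(\calA^Y(\mu)^\circ,\calL)=\aug(Z_\mu e^\La)=\aug\ch_m(Z_\mu).
\end{equation}
Here $\ch_m(Z_\mu)\in R$, because $Z_\mu$ preserves $Re^\La$. For $H$ and $Y=\{o\}$, this formula reads
\begin{equation}\label{dimH}
\dim H^0(\Gr_{\leq\mu},\calL_b^m)=\aug\ch^H_m(Z^H_\mu).
\end{equation}
By Theorem \ref{Op}(2) and \eqref{ch}, the Laurent polynomial $\ch_m(Z_\mu)$ is the restriction of $\ch^H_m(Z_\mu^H)$ to $S$. Restriction preserves $\aug$, and Theorem \ref{MainII} follows.

\begin{rmk}
Zhu shows by a flatness argument \cite[\S4]{Z} that Theorem \ref{MainII} is equivalent to his Theorem 3, which says that the special fiber of the global Schubert variety is the reduced admissible union. So the present argument can replace \S\S5--7 of \cite{Z} in the proof of that theorem too. It does not give the Frobenius splitting of the family or the central sheaves constructed there.
\end{rmk}

\section{Proofs I: centrality}\label{PfI}

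\subsection{Proof of Theorem \ref{Op}(1)}
Let $\pr:\calD\to\calB[M]$ be the additive map $b\,t_\la u\mapsto b\,t_\la$, where $u\in W_0$. By (D3),
\begin{equation}\label{pr}
\pr(Z)D_{w_0}=ZD_{w_0}.
\end{equation}
This equation characterizes $\pr(Z)$, since right multiplication by $D_{w_0}$ is injective on $\calB[M]$. Indeed, the coefficient of $t_\la w_0$ in $(\sum z_\nu t_\nu)D_{w_0}$ is $z_\la$ times the nonzero coefficient of $w_0$ in $D_{w_0}$.

In view of Lemma \ref{adm}, Theorem \ref{Op}(1) is a special case of the next statement.

\begin{prop}\label{center}
If $Z\in\calD$ commutes with every $D_i$, then $Z\in\calB[M]^{W_0}$.
\end{prop}
\begin{proof}
For $u\in W_0$, (D3) and \eqref{pr} give
\[u\pr(Z)u^{-1}D_{w_0}=uZD_{w_0}=uD_{w_0}Z=D_{w_0}Z=ZD_{w_0}.\]
So $u\pr(Z)u^{-1}=\pr(Z)$, and $\pr(Z)$ is central in $\calD$. Thus $U=Z-\pr(Z)$ commutes with every $D_i$ and satisfies $UD_{w_0}=0$. We show that $U=0$.

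Otherwise, let $w$ have maximal length in the support of $U$, and let $C$ be the open Weyl chamber containing $w^{-1}\alc$. Choose $\nu\in\Msc\cap C$, and let $v\in\Waff$ be the longest element of $t_\nu W_0$. Then $D_v=D_{vw_0}D_{w_0}$ by (D1), so
\[UD_v=D_{vw_0}UD_{w_0}=0.\]
On the other hand, $v\alc$ has the vertex $-\nu$, so it lies in $-C$. By Lemma \ref{opposite}, $\ell(wv)=\ell(w)+\ell(v)$. If $wv=w'v'$ with $w'$ in the support of $U$ and $v'\leq v$, then comparing lengths gives $v'=v$, and so $w'=w$. By (D2), and because $\calB$ is a domain, the coefficient of $wv$ in $UD_v$ is nonzero. This is a contradiction.
\end{proof}

This proves Theorem \ref{MainII} for split groups. It also lets us compute $Z_\mu$ from a single translation.

\begin{cor}\label{single}
We have $Z_\mu D_{w_0}=D_{t_{\bar\mu}}D_{w_0}$, and therefore $Z_\mu=\pr(D_{t_{\bar\mu}})$.
\end{cor}
\begin{proof}
By Lemma \ref{ideal}, $Z_\mu D_{w_0}=D_{\Adm(\mu)W_0}$. By \eqref{lifting}, the ideal $\Adm(\mu)W_0$ is generated by the double coset $W_0t_{\bar\mu}W_0=\{t_\la u\mid\la\in W_0\bar\mu,\ u\in W_0\}$. Every element of this double coset has length at most $\ell(t_{\bar\mu})+\ell(w_0)$. By Lemma \ref{opposite}, $t_{\bar\mu}w_0$ attains this bound, because $t_{\bar\mu}^{-1}\alc=\alc+\bar\mu$ is dominant and $w_0\alc$ is antidominant. The longest element of a double coset is its greatest element in the Bruhat order, so $\Adm(\mu)W_0=[t_{\bar\mu}w_0]$. Now use (D1).
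\end{proof}

\subsection{Theorem \ref{MainII} implies Theorem \ref{MainI}}\label{factor}
We must show that $\dim H^0(\Gr_{\leq\mu},\calL_b^m)=\prod_jh_{\mu_j}(m)$. This concerns only $H$, so here we take $G=H$. The factorization is due to Fourier and Littelmann \cite{FL}, who also use Demazure operators. We include a proof because it is now very short.

Let $\mu,\nu$ be dominant. Since $Z_\mu$ is central and $\ell(t_{\mu+\nu})=\ell(t_\mu)+\ell(t_\nu)$, Corollary \ref{single} gives
\[Z_\mu Z_\nu D_{w_0}=D_{t_\nu}Z_\mu D_{w_0}=D_{t_\nu}D_{t_\mu}D_{w_0}=Z_{\mu+\nu}D_{w_0}.\]
So $Z_\mu Z_\nu=Z_{\mu+\nu}$. By \eqref{dimH}, $\dim H^0(\Gr_{\leq\mu},\calL_b^m)$ is multiplicative in $\mu$.

Now let $\mu$ be minuscule, hence a vertex of $\alc$. Then $0$ is a vertex of $t_\mu\alc$, so $t_\mu=u\tau$ with $u\in W_0$ and $\tau\in\Omega$. The vertex $\tau(0)=-u^{-1}\mu$ of $\alc$ is dominant, so it is the fundamental coweight $-w_0\mu$. Therefore $\tau\epsilon_o=\epsilon_o+\varpi$, where $\varpi$ is the fundamental weight of $H$ at the same node as $-w_0\mu$. Since $W_0$ fixes $\epsilon_o$ and $D_{w_0}D_u=D_{w_0}$, we obtain
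\[Z_\mu e^{m\epsilon_o}=D_{w_0}Z_\mu D_{w_0}e^{m\epsilon_o}=D_{w_0}D_u\tau\,e^{m\epsilon_o}=e^{m\epsilon_o}D_{w_0}(e^{m\varpi}).\]
By the character formula for the finite flag variety, $\aug D_{w_0}(e^{m\varpi})=h_{-w_0\mu}(m)=h_\mu(m)$. This completes the deduction.

\section{Proofs II: comparison with the split form}\label{PfII}

We prove Theorem \ref{Op}(2) by listing four properties shared by $Z_\mu$ and $\res(Z_\mu^H)$, and showing that at most one element has them.

\subsection{The coefficients of $Z_\mu$}
Let $\xi\in V$ be regular. Substitute $e^\chi\mapsto\exp(-r(\chi,\xi))$ and let $r\to+\infty$. Then $1/(1-e^a)$ tends to $1$ if $(a,\xi)>0$ and to $0$ if $(a,\xi)<0$. So every element of $\calB$ has a finite limit, for every regular $\xi$. A nonconstant Laurent polynomial does not: choose $\xi$ so that its exponents have distinct pairings with $\xi$, at least one of them negative. Hence
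\begin{equation}\label{liouville}
\calB\cap R=\bbC.
\end{equation}
We write $\lim:\calB\to\bbC$ for the ring homomorphism obtained from a dominant $\xi$.

For $w\in\tW$, put $\Delta_w=\prod_{\al\in N(w)}(1-e^{\dot\al})$. For $\la\in M$ we abbreviate $\Delta_{t_\la}$ to $\Delta_\la$. By \eqref{count},
\begin{equation}\label{Delta}
\Delta_\la=\prod_{a\in\Phi}(1-e^a)^{n_a(a,\la)_+}.
\end{equation}

\begin{prop}\label{properties}
Let $Z=\sum_\la z_\la t_\la$ be either $Z_\mu$ or $\res(Z_\mu^H)$. Then:
\begin{enumerate}
\item[(a)] $Z$ is $W_0$-invariant, and $z_\la=0$ unless $\la\in\bar\mu+\Msc$;
\item[(b)] $\ch_m(Z)\in R$ for all $m\in\bbZ$;
\item[(c)] $\Delta_\la z_\la\in\calB$ for all $\la$;
\item[(d)] $\lim z_{\bar\mu}=1$, and $\lim z_\la=0$ for $\la\neq\bar\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $Z=Z_\mu$. Property (a) follows from Theorem \ref{Op}(1) and the inclusion $\Adm(\mu)\subset t_{\bar\mu}\Waff$. For (b), choose $\La\in P$ with $c(\La)=m$; then $\ch_m(Z_\mu)e^\La=Z_\mu e^\La\in Re^\La$.

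By \eqref{cocycle}, $\Delta_{vw}/(\Delta_v\cdot v(\Delta_w))\in\calB$. So $\bigoplus_w\calB\Delta_w^{-1}w$ is a subalgebra of $\calD$. It contains $\Omega$ and the $D_i$, hence also $Z_\mu$. This proves (c).

For (d), we claim that if every $\al\in N(w)$ has positive vector part, then all coefficients of $D_w-w$ have limit $0$. This is clear if $\ell(w)=0$. Otherwise write $w=vs_i$ with $v<w$. Then $N(w)=N(v)\sqcup\{v\al_i\}$, so the claim holds for $v$ by induction, and the vector part $a$ of $v\al_i$ is positive. We have
\[D_w=(D_v-v)D_i+\frac1{1-e^{-a}}\,v+\frac1{1-e^{a}}\,w.\]
The coefficients of the first term have limit $0$, and the two fractions have limits $0$ and $1$. This proves the claim. It applies to $w=t_{\bar\mu}$ by \eqref{count}, and (d) follows from Corollary \ref{single}.

In particular $Z^H_\mu$ has the four properties for the group $H$. Properties (a) and (b) pass to $\res(Z^H_\mu)$ by the equivariance of $\res$ and by \eqref{ch}. So does (d), since positive roots restrict to positive roots and hence $\lim(b|_S)=\lim b$. For (c), let $\la\in M^H$. By \eqref{killing},
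\[\sum_{\tilde a\mapsto a}(\tilde a,\la)_+\ \geq\ n_a(a,\bar\la)_+\qquad(a\in\Phi).\]
So $\Delta_{\bar\la}/(\Delta^H_\la|_S)\in\calB$ by \eqref{Delta}. Thus $\Delta_\la^Hb\in\calB^H$ implies $\Delta_{\bar\la}\,b|_S\in\calB$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{Op}(2)}
We may assume that $G$ is not split. Then $H$ is simply laced, so its roots coincide with its coroots and have square length $2$. Hence $\Msc=\bbZ\Phi$. Let $a\in\Phi$. If $2a\notin\Phi$, the roots over $a$ are pairwise orthogonal. If $2a\in\Phi$, there are two roots over $a$, and their sum is the only root over $2a$. Therefore
\begin{equation}\label{lengths}
\begin{aligned}
&(a,a)=2/n_a&&\text{if }2a\notin\Phi,\\
&(a,a)=1/2,\quad n_a=2,\quad n_{2a}=1&&\text{if }2a\in\Phi.
\end{aligned}
\end{equation}

The ring $R$ is factorial. If $\chi=n\chi_0$ with $n\geq1$ and $\chi_0$ primitive in $\xch(S)$, then $1-e^\chi=\prod_{\zeta^n=1}(1-\zeta e^{\chi_0})$ is the factorization into primes. So $1-e^\chi$ is squarefree, and it is coprime to $1-e^{\chi'}$ unless $\chi'$ is proportional to $\chi$.

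Write $Z_\mu-\res(Z^H_\mu)=\sum_{\nu\in\Sigma}y_\nu t_\nu$ with all $y_\nu\neq0$, and suppose that $\Sigma$ is not empty. Choose $\la\in\Sigma$ with $(\la,\la)$ maximal. By Proposition \ref{properties}(a), we may take $\la$ dominant, and $\Sigma\subset\la+\bbZ\Phi$.

\begin{lem}\label{nopoles}
The rational function $\Delta_\la y_\la$ lies in $R$.
\end{lem}
\begin{proof}
By Proposition \ref{properties}(b), $\sum_\nu y_\nu\,p(e^\nu)\in R$ for every polynomial $p\in R[x]$. Taking $p(x)=\prod_{\nu\in\Sigma\setminus\{\la\}}(1-e^{-\nu}x)$, we get
\begin{equation}\label{lagrange}
y_\la\prod_{\nu\in\Sigma\setminus\{\la\}}(1-e^{\la-\nu})\in R.
\end{equation}
Let $\pi$ be a prime of $R$ at which $y_\la$ has a pole. Since $y_\la\in\calB$, there is a positive root $a$ with $a/2\notin\Phi$ such that either $\pi\mid1-e^a$, or $2a\in\Phi$ and $\pi\mid1+e^a$. Such a root is conjugate to a simple root, so $\bbR a\cap\bbZ\Phi=\bbZ a$. Hence a factor $1-e^{\la-\nu}$ of \eqref{lagrange} can be divisible by $\pi$ only if $\nu=\la-ja$ with $j$ a nonzero integer. The inequality $(\nu,\nu)\leq(\la,\la)$ then means that
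\[1\leq j\leq d,\qquad\text{where }d=2(a,\la)/(a,a).\]
So the order of the pole is at most the number of $j\in\{1,\dots,d\}$ with $\pi\mid1-e^{ja}$. We compare this with $\Delta_\la$, using \eqref{Delta} and \eqref{lengths}.

If $2a\notin\Phi$, then $d=n_a(a,\la)$, so $(1-e^a)^d$ divides $\Delta_\la$ and cancels the pole.

If $2a\in\Phi$, then $d/2=n_a(a,\la)=n_{2a}(2a,\la)$, so $\Delta_\la$ is divisible by
\[(1-e^a)^{d/2}(1-e^{2a})^{d/2}=(1-e^a)^d(1+e^a)^{d/2}.\]
This cancels the pole if $\pi\mid1-e^a$. If $\pi\mid1+e^a$, then $\pi$ divides $1-e^{ja}$ only for even $j$. The pole then has order at most $d/2$, and is again cancelled.
\end{proof}

By Proposition \ref{properties}(c), $\Delta_\la y_\la$ also lies in $\calB$. So it is a constant $\kappa$, by \eqref{liouville}. Since $\la$ is dominant, only positive roots occur in \eqref{Delta}, and $\lim\Delta_\la^{-1}=1$. Therefore $\kappa=\lim y_\la$, which is $0$ by Proposition \ref{properties}(d). This contradicts $y_\la\neq0$. Theorem \ref{Op} is proved, and with it Theorems \ref{MainII} and \ref{MainI}.

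\section{Appendix: Demazure's formula for unions of Schubert varieties}\label{app}

We use two classical facts. Let $\calL=\calL(\La)$ be ample on $\Fl^Y$.
\begin{enumerate}
\item[(I)] For $w\in\Waff$, we have $\dim H^0(X^Y_w,\calL)=\aug(D_we^\La)$.
\item[(II)] If $X$ and $X'$ are finite unions of Schubert varieties in $\Fl^Y$, then $H^1(X,\calL)=0$ and the scheme $X\cap X'$ is reduced.
\end{enumerate}
For Kac--Moody flag varieties, (I) is the Demazure character formula evaluated at the identity; see \cite[Ch.~VIII]{Ku} in characteristic zero and \cite{Ma,Li} in any characteristic. For (II) in that setting, see \cite{Ma,Li}. Both apply to $\Fl^Y$ by the identification in \cite[\S9]{PR}. In positive characteristic, (II) is also the usual consequence \cite[\S1.2]{BK} of the compatible Frobenius splitting of Schubert varieties \cite[Theorem 8.4 and \S9]{PR}, and the case of characteristic zero follows by reduction modulo $p$ \cite[\S1.6]{BK}. These facts concern arbitrary Schubert varieties in a single flag variety, and they predate the conjecture.

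\begin{proof}[Proof of Proposition \ref{demazure}]
We use induction on the size of $A$. If $A$ has only one maximal element, apply (I). Otherwise $A=A'\cup A''$ for two smaller ideals, and $A'\cap A''$ is an ideal because it contains $1$. The Iwahori orbit indexed by a coset $wW^Y$ lies in $X^Y_A$ exactly when the shortest element of the coset lies in $A$, and the same holds for any ideal. So $X^Y_{A'}\cap X^Y_{A''}=X^Y_{A'\cap A''}$ as sets, and by (II) as schemes. Since $H^1(X^Y_A,\calL)=0$, the sequence
\[0\to H^0(X^Y_A,\calL)\to H^0(X^Y_{A'},\calL)\oplus H^0(X^Y_{A''},\calL)\to H^0(X^Y_{A'\cap A''},\calL)\to0\]
is exact. By definition $D_A=D_{A'}+D_{A''}-D_{A'\cap A''}$, and the formula for $A$ follows.
\end{proof}

\end{document}
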